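# The least coupling strength for synchronizing time-delayed oscillators through a passive environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly identical time-delayed oscillators must be coupled to a common environment in order to synchronize from all initial conditions and for all delays. The environment may be any passive linear system, of finite or infinite dimension. For oscillators with damping $a$ whose maximal feedback slope $\delta>a$ is attained at an equilibrium, the least strength is

$$K_*=\frac{\delta^2-a^2}{3}\left[\left(\frac{\pi}{\pi-\arccos(a/\delta)}\right)^2-1\right],$$

whatever the number of oscillators. Below $K_*$ every environment leaves the synchronization manifold unstable at long delays. Above $K_*$ a finite environment gives global exponential synchronization. For a pair of oscillators the extremal response is that of an explicit semi-infinite LC ladder, and the best environments with $d$ variables exceed $K_*$ by $\exp(-\pi\sqrt{2d}+O(\log d))$. The results apply to the hyperchaotic circuit of Banerjee and Biswas, for both complete and anti-synchronization.

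## 1 Introduction

Oscillators that do not interact directly can synchronize by exchanging signals with a shared medium. Katriel [2] analyzed this mechanism for periodic oscillators, and Resmi, Ambika and Amritkar [3] studied it for chaotic flows. Banerjee and Biswas [1] realized it in hyperchaotic time-delayed circuits, with a medium consisting of one damped variable. They proposed the threshold $\epsilon_1\epsilon_2=|\kappa(\delta-a)|$ by replacing the varying feedback slope with a fitted constant. Suresh et al. [4] obtained a condition of the same form for piecewise linear circuits by treating each linear piece separately.

Rigorous conditions are known when the coupling network is given in advance. Contraction theory provides sufficient conditions for quorum-sensing networks [5], and the small-gain theorem does so for passive electrical networks [6]. Linear stability for all delays is characterized by a spectral-radius condition [7]. None of these works asks how small the coupling can be when the environment itself may be chosen, or how many environment variables are then needed.

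In this paper we answer both questions. The first answer is a limit in the spirit of Bode's gain–bandwidth bounds [8]; see [9] for a recent limit of this type in a different problem. The constant $K_*$ is the half-plane capacity [10] of a circular segment. The second answer belongs to the theory of root-exponential rational approximation, developed by Newman, Gonchar and Stahl and applied to conformal maps by Gopal and Trefethen [11–13]. The uniform estimates of that theory do not suffice here, because the approximant must be exactly passive and must exactly avoid a disc. We meet these one-sided constraints through Markov's moment problem [14]. To our knowledge, Theorems 1 and 2 below are new.

Section 2 describes the model and states the results. Section 3 reduces synchronization to a frequency condition. Section 4 finds the optimal environment, Sect. 5 treats finite environments, and Sect. 6 concludes.

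## 2 Environmentally coupled time-delayed system

### 2.1 Environmental coupling

Consider $N\ge2$ oscillators $x=(x_1,\dots,x_N)$ and an environment $z$ in a real Hilbert space:

$$\dot x=-ax+bf(x_\tau)+B^*z,\qquad \dot z=-Az-Bx. \tag{1}$$

Here $a>0$, $x_\tau=x(t-\tau)$, and $f$ acts componentwise. The environment is *passive*, meaning that $-A$ generates a contraction semigroup. In finite dimension this says $A+A^T\ge0$.

The coupling $B$ is a linear map on $\mathbb R^N$ with $B\mathbf 1=0$, where $\mathbf 1=(1,\dots,1)$. On the synchronization manifold $\{x_1=\dots=x_N,\ z=0\}$ each oscillator therefore obeys its uncoupled equation, and any hyperchaos is preserved. The *coupling strength* is

$$K=\frac{\operatorname{tr}B^*B}{N-1}.$$

After rescaling $z$, the scheme of [1] is the case $N=2$, $A=\kappa$, $B=\sqrt{\epsilon_1\epsilon_2/2}\,(1,-1)$, for which $K=\epsilon_1\epsilon_2$. For odd $f$, changing the signs of some $x_j$ converts every result below into one on anti-synchronization.

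Let $P$ be the orthogonal projection onto $\mathbf 1^\perp$ and let $\mathbb H=\{\operatorname{Re}s>0\}$. Define

$$Y(s)=B^*(s+A)^{-1}B,\qquad D(s)=\big((s+a)I+Y(s)\big)\big|_{\mathbf 1^\perp}.$$

Passivity gives $Y+Y^*\ge0$ and $\|Y(s)\|\le\|B\|^2/\operatorname{Re}s$ in $\mathbb H$. Also $sY(s)\to B^*B$ as $s\to+\infty$.

### 2.2 System description

We assume throughout that

**(H)** $f$ is globally Lipschitz with constant $L$ and is $C^2$ near $0$, with $f(0)=0$, $|f'(0)|=L$ and $\delta:=|b|L>a$.

The function $f(x)=-nx+m\tanh(lx)$ of [1] has slopes in $(-n,ml-n]$, so its maximal absolute slope is attained at $0$ when $ml\ge2n$. The hyperchaotic parameters $a=b=m=1$, $n=2.2$, $l=10$ satisfy (H) with $\delta=7.8$. The Ikeda function $\sin x$ satisfies (H) when $|b|>a$.

Let $r(t)=\max_{[t-\tau,t]}|Px|+\|z(t)\|$. We call (1) *stable* if $\sup_{t\ge0}|Px(t)|$ is arbitrarily small whenever $r(0)$ is small enough. We say that it *synchronizes* if, in addition, $Px(t)\to0$ for all initial data.

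This is more than was observed in [1]. At the operating point $\epsilon_1=\epsilon_2=1.6$, $\kappa=1$ used there, the system has an unsynchronized equilibrium $x_1=-x_2=\bar x$ with $\tanh(10\bar x)=5.76\bar x$. One finds $0.15<\bar x<0.17$, hence $|f'(\bar x)|<1$. The characteristic matrix $(s+1-f'(\bar x)e^{-s\tau})I+Y(s)$ then has positive definite Hermitian part for $\operatorname{Re}s\ge0$. So this equilibrium attracts an open set of initial data at every delay.

### 2.3 Main results

Put

$$\theta=\arccos\frac a\delta,\qquad c=\delta\sin\theta,\qquad \rho=1-\frac\theta\pi\in(\tfrac12,1),\qquad \omega_*=\frac c\rho,\qquad K_*=\frac{\omega_*^2-c^2}{3}.$$

**Theorem 1.** *Assume (H) and let $N\ge2$.*

1. *If a passive environment makes (1) stable for an unbounded set of delays, then $K\ge K_*$.*
2. *For every $K>K_*$ there is a finite-dimensional passive environment of strength $K$ with the following property. For each $\tau$ there are $C,\eta>0$ such that all solutions satisfy $r(t)\le Ce^{-\eta t}r(0)$.*
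3. *If $N=2$ and equality holds in part 1, then $D$ is the non-rational function*
$$D_*(s)=a+c\cot\Big(\rho\arctan\frac{\omega_*}{s}\Big).$$

Thus a pair of oscillators can be synchronized for all delays by a finite environment of strength $K$ if and only if $K>K_*$.

**Theorem 2.** *Assume (H) and let $N=2$. Let $K_d$ be the infimum of the strengths of passive environments with at most $d$ variables that synchronize (1) for all delays. Then*

$$K_d-K_*=\exp\big(-\pi\sqrt{2d}+O(\log d)\big)\qquad(d\to\infty).$$

The constant $\pi\sqrt2$ does not depend on the oscillator. Below, $C$ denotes constants that may change from line to line.

## 3 Stability analysis

The two lemmas of this section adapt the arguments behind [6, 7] to (1).

### 3.1 A necessary condition

**Lemma 1.** *If (1) is stable for an unbounded set of delays, then for each $s\in\mathbb H$ all eigenvalues of $D(s)$ have modulus at least $\delta$.*

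*Proof.* Put $\delta_0=bf'(0)=\pm\delta$.

*Step 1: a transverse unstable root destroys stability.* Suppose that $(D(\lambda)-\delta_0e^{-\lambda\tau})w=0$ with $\mu=\operatorname{Re}\lambda>0$. Scale $w$ so that $\operatorname{Re}w\ne0$.

For solutions decaying as $t\to-\infty$, substitute $z(t)=-\int_{-\infty}^te^{-A(t-t')}Bx(t')\,dt'$ into (1). This gives $\mathcal Lx=g(x_\tau)$, where $g(x)=bf(x)-\delta_0x$ and $\mathcal L$ has the symbol

$$M(s)=(s+a-\delta_0e^{-s\tau})I+Y(s).$$

The function $\det M$ has finitely many zeros in $\operatorname{Re}s\ge\mu$. Hence there is $\sigma\in(\mu,2\mu)$ with $\|M(s)^{-1}\|\le C/(1+|s|)$ on $\operatorname{Re}s=\sigma$. By Plancherel's theorem, $\mathcal L^{-1}$ maps $e^{\sigma t}L^2(\mathbb R)$ boundedly into $e^{\sigma t}H^1(\mathbb R)$.

Let $x^0=\eta\operatorname{Re}(we^{\lambda t})$, so that $\mathcal Lx^0=0$, and consider the map

$$y\mapsto\mathcal L^{-1}\big[1_{t\le0}\,g\big((x^0+y)_\tau\big)\big]$$

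on the ball of radius $\eta$ in $e^{\sigma t}H^1$. On this ball $|x^0+y|\le C\eta e^{\mu t}$ for $t\le0$. Near $0$ we have $|g(x)-g(x')|\le C(|x|+|x'|)|x-x'|$. Since $\sigma<2\mu$, the map has values of norm $O(\eta^2)$ and Lipschitz constant $O(\eta)$.

For small $\eta$ its fixed point gives a solution $x^0+y$ of (1) on $(-\infty,0]$. This solution has $r(t)\to0$ as $t\to-\infty$, while $Px(0)=\eta\operatorname{Re}w+O(\eta^2)\ne0$. Its time shifts show that (1) is not stable.

*Step 2: long delays.* The matrix $G=D^{-1}$ is analytic in $\mathbb H$ with $\|G\|\le1/a$. It therefore has nontangential limits $G(i\omega)$ almost everywhere. Suppose that one of them has an eigenvalue $g_0$ with $\delta|g_0|>1$.

Choose stable delays $\tau_j\to\infty$ with $e^{-i\omega\tau_j}\to e^{i\vartheta}$, and put $s=i\omega+q/\tau_j$. Locally uniformly for $q\in\mathbb H$,

$$\det\big(I-\delta_0e^{-s\tau_j}G(s)\big)\to\det\big(I-\delta_0e^{i\vartheta-q}G(i\omega)\big).$$

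The limit is not identically zero, and it vanishes at a point with $\operatorname{Re}q=\log(\delta|g_0|)>0$. Hurwitz's theorem gives an unstable root for large $j$, contradicting Step 1.

Hence $|\operatorname{tr}G^k|\le(N-1)\delta^{-k}$ almost everywhere on the axis, for every $k$. A bounded analytic function is the Poisson integral of its boundary values, so the same bound holds in $\mathbb H$. Since $\limsup_k|\operatorname{tr}G^k|^{1/k}$ is the spectral radius of $G$, the lemma follows. ∎

### 3.2 A sufficient condition

**Lemma 2.** *Let $y$ be a real rational function of degree $d$ such that $y(\infty)=0$, $\operatorname{Re}y\ge0$ in $\mathbb H$, and $\inf_{\mathbb H}|s+a+y(s)|>\delta$. Then there is a passive environment with $(N-1)d$ variables and strength $\lim_{s\to\infty}sy(s)$ that has the property in Theorem 1(2).*

*Proof.* By the positive-real lemma [15], $y$ has a minimal realization $y=\beta^T(s+A_0)^{-1}\beta$ with $A_0+A_0^T\ge0$. Attach one copy to each vector of an orthonormal basis of $\mathbf 1^\perp$. Then $Y=yP$ and $K=|\beta|^2=\lim sy(s)$.

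The pair $(e,z)$, with $e=Px$, obeys a linear system forced by $bPf(x_\tau)$. The identity $|Px|^2=N^{-1}\sum_{i<j}(x_i-x_j)^2$ bounds this forcing by $\delta|e(t-\tau)|$.

The unforced system is exponentially stable. Indeed, by passivity, an eigenvector whose eigenvalue has nonnegative real part must have $e=0$. This contradicts the observability of the realization.

The transfer function from the forcing to $e$ is $1/(s+a+y)$. We can therefore choose $\eta>0$, smaller than the unforced decay rate, such that

$$q:=\delta e^{\eta\tau}\sup_{\operatorname{Re}s=-\eta}|s+a+y(s)|^{-1}<1.$$

Plancherel's theorem and causality give, for every $T>0$,

$$\|e^{\eta t}e\|_{L^2(0,T)}\le Cr(0)+q\,\|e^{\eta t}e\|_{L^2(0,T)}.$$

Thus $\|e^{\eta t}e\|_{L^2(0,\infty)}\le Cr(0)$. Variation of constants now gives $r(t)\le Ce^{-\eta t}r(0)$. ∎

## 4 The optimal environment

### 4.1 The lower bound

We use a standard consequence of the Herglotz representation.

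**(F)** Let $\varphi$ be analytic in $\mathbb H$, with $\operatorname{Re}\varphi\ge0$ and $\varphi(s)/s\to1$ as $s\to+\infty$. Then $\psi=\varphi-s$ has $\operatorname{Re}\psi\ge0$. If also $s\psi(s)\to\varepsilon\in\mathbb R$, then $\psi(s)=\int d\nu(y)/(s-iy)$ for a positive measure $\nu$ of mass $\varepsilon$. In particular, $\varepsilon\ge0$ and $|\psi(s)|\le\varepsilon/\operatorname{Re}s$.

The map $w=a+c\cot\xi=\delta\sin(\xi+\theta)/\sin\xi$ takes the strip $0<\operatorname{Re}\xi<\pi/2$ conformally onto $\operatorname{Re}w>a$. Moreover,

$$|\sin(\xi+\theta)|^2-|\sin\xi|^2=\sin\theta\,\sin(2\operatorname{Re}\xi+\theta).$$

Therefore

$$|w|\ge\delta\iff\operatorname{Re}\xi\le\rho\pi/2, \tag{2}$$

and the same equivalence holds with strict inequalities.

Define $\Phi(w)=\omega_*\cot(\xi/\rho)$. Because $\rho>1/2$, this function is analytic and injective on $\operatorname{Re}w>a$. By (2), $\operatorname{Re}\Phi\ge0$ wherever $|w|\ge\delta$. Expanding $\xi=\arctan\frac{c}{w-a}$ gives

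$$\Phi(w)=(w-a)-\frac{K_*}{w-a}+O(|w|^{-3}).$$

Thus $K_*$ is the half-plane capacity of the segment $\{\operatorname{Re}w>a,\ |w|\le\delta\}$.

*Proof of Theorem 1(1) and 1(3).* By passivity and Lemma 1, the eigenvalues of $D(s)$ satisfy $\operatorname{Re}w>a$ and $|w|\ge\delta$. Hence

$$\varphi(s)=\frac{\operatorname{tr}\Phi(D(s))}{N-1}$$

is analytic in $\mathbb H$ and has nonnegative real part. As $s\to+\infty$,

$$\varphi(s)=s+\frac{K-K_*}{s}+o(1/s).$$

Now (F) gives

$$K\ge K_*,\qquad|\varphi(s)-s|\le\frac{K-K_*}{\operatorname{Re}s}. \tag{3}$$

If $N=2$ and $K=K_*$, then $\Phi(D(s))=s$, so $D=D_*$. This function has branch points at $\pm i\omega_*$ and is not rational. ∎

### 4.2 Circuit realization

The classical continued fraction for $\tan(\rho\zeta)$ in terms of $\tan\zeta$ [16] gives

$$D_*(s)=s+a+\cfrac{\gamma_1^2}{s+\cfrac{\gamma_2^2}{s+\cdots}},\qquad\gamma_j^2=\omega_*^2\,\frac{j^2-\rho^2}{4j^2-1}.$$

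This is the response of the lossless chain

$$\dot z_j=\gamma_{j+1}z_{j+1}-\gamma_jz_{j-1}\quad(j\ge1),\qquad z_0=\frac{x_1-x_2}{\sqrt2},$$

whose first variable acts on $z_0$ through the term $\gamma_1z_1$. The chain is a semi-infinite LC ladder, and $\gamma_1^2=K_*$.

### 4.3 Comparison with a single-variable environment

For the environment of [1], Lemma 1 requires

$$\omega^4+(\kappa^2-c^2-2K)\omega^2+(a\kappa+K)^2-\delta^2\kappa^2\ge0\quad\text{for all real }\omega.$$

So one of the following must hold:

- $\kappa^2-c^2\ge2K\ge2\kappa(\delta-a)$;
- $4K\big((a+\kappa)^2-\delta^2\big)\ge(\kappa^2+c^2)^2$.

Take $a=1$ and $\delta=7.8$. With $\kappa=1$, as in [1], both alternatives fail for every $K$. If $\kappa$ is free, the first needs $K>116$, and the least $K$ allowed by the second is about $96$, at $\kappa\approx12.2$. The optimal value is $K_*\approx48.2$.

## 5 Environments with finitely many variables

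### 5.1 A one-sided approximation

Fix $k\ge2$ and nodes $0=u_1<u_2<\dots<u_k$. Put

$$T(u)=\prod_{j=1}^k\tanh(u-u_j)\tanh(u+u_j).$$

**Lemma 3.** *There is an even function $\chi$, the indicator of $2k$ disjoint bounded intervals, such that*

$$\Delta(u):=\frac12\int_{\mathbb R}\frac{\rho-\chi(v)}{\cosh(v-u)}\,dv\qquad\text{satisfies}\qquad0\le\Delta(u)\le\frac{T(u)^2}{2}\int_{\mathbb R}\frac{T(v)^2\,dv}{\cosh(v-u)}.$$

*Proof.* Write $X=\sinh^2v$, $U=\cosh^2u$ and $W(X)=\prod_j(X+\cosh^2u_j)^2$. For even $\chi$,

$$\Delta(u)=\int_0^\infty(\rho-\chi)\,J\,dv,\qquad J=\frac{\cosh u\cosh v}{X+U}.$$

Following Markov's method [14], consider the measurable functions $\chi:(0,\infty)\to[0,1]$ that satisfy

$$\int_0^\infty(\rho-\chi)\frac{S(X)}{W(X)}\cosh v\,dv=0\quad\text{for all polynomials $S$ with }\deg S\le2k-1. \tag{4}$$

Among them, minimize $\int_0^\infty\chi\cosh v\,dv/((X+1)W(X))$. A minimizer exists by weak-$*$ compactness. Since $0<\rho<1$, the prescribed moments lie in the interior of the attainable set, so Lagrange multipliers exist.

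Hence there is a polynomial $Q_0=1-(X+1)S_0$, of degree at most $2k$, such that $\chi=1$ where $Q_0<0$ and $\chi=0$ where $Q_0>0$. Thus $\rho-\chi$ has the sign of $Q_0$.

If $Q_0$ changed sign fewer than $2k$ times on $X>0$, a polynomial $S$ with the same sign changes would violate (4). So $Q_0$ has $2k$ simple positive zeros. Since $Q_0(-1)=1$, it is positive for $X\le0$ and for large $X$. The even extension of $\chi$ therefore has the stated form.

Now let $Q$ be any polynomial with $\deg Q\le2k$ and $Q(-U)\ne0$. The difference

$$\frac1{X+U}-\frac{W(-U)}{Q(-U)}\,\frac{Q(X)}{W(X)(X+U)}$$

has the form $S/W$ with $\deg S\le2k-1$. By (4),

$$\Delta(u)=\frac{W(-U)}{Q(-U)}\int_0^\infty(\rho-\chi)\frac{Q(X)}{W(X)}\,J\,dv.$$

Taking $Q=Q_0$ gives $\Delta\ge0$. Taking $Q=\prod_j(X-\sinh^2u_j)^2$ makes the two quotients equal to $T(u)^2$ and $T(v)^2$. Since $|\rho-\chi|\le1$, the upper bound follows. ∎

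**Lemma 4.** *Let $V=\pi\sqrt{k-1}$. The nodes can be chosen so that*

$$\Delta(u)\le CV^5\tanh^4u\;e^{-2(V-|u|)_+},$$

*with an absolute constant $C$.*

*Proof.* The density $n(v)=2(V-|v|)_+/\pi^2$ has mass $2(k-1)$. Divide its support into intervals of mass one, and let $\pm u_2,\dots,\pm u_k$ be their medians. The counting function of these points differs from the distribution function of $n$ by at most $1/2$.

Let $g=-\log|\tanh|$, for which $\int g=\pi^2/4$, and let $\tilde g=\min(g,\log V)$. The total variation of $\tilde g$ is $2\log V$, and $\int(g-\tilde g)\le C/V$. Integration by parts gives

$$\sum_{j\ge2,\ \pm}g(u\pm u_j)\ge\int\tilde g(u-v)n(v)\,dv-\log V\ge\frac{\pi^2}4n(u)-\log V-C.$$

The last step uses that $n\le V$, that $n$ is Lipschitz, and that $\int|v|g(v)\,dv<\infty$. Hence

$$T(u)^2\le CV^2\tanh^4u\;e^{-(V-|u|)_+}.$$

Next, $(V-|v|)_++|v-u|\ge(V-|u|)_+$. Splitting the integral in Lemma 3 at $|v-u|=2V$ bounds it by $CV^3e^{-(V-|u|)_+}$. Multiplying the two bounds proves the lemma. ∎

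### 5.2 Construction of the environment

Write the intervals of Lemma 3 as $[\log\alpha_j,\log\beta_j]$, and define

$$R(p)=\prod_{j=1}^{2k}\sqrt{\frac{\beta_j}{\alpha_j}}\;\frac{p+\alpha_j}{p+\beta_j}.$$

Because $\chi$ is even, $R(1/p)=1/R(p)$, so $|R|=1$ on $|p|=1$. Also

$$\arg R(ie^u)=\frac12\int\frac{\chi(v)\,dv}{\cosh(v-u)}=\frac{\rho\pi}2-\Delta(u)\in\Big(0,\frac{\rho\pi}2\Big].$$

Conjugation symmetry and the maximum principle give $|\arg R|<\rho\pi/2$ in $\mathbb H$. Set

$$\Xi(\zeta)=\frac{\rho\pi}4+\frac i2\log R(ie^{-2i\zeta}).$$

This function maps the strip $0<\operatorname{Re}\zeta<\pi/2$ into $0<\operatorname{Re}\Xi<\rho\pi/2$. It is real for real $\zeta$ and analytic at $0$. Since $\operatorname{Re}\Xi(iu/2)=\Delta(u)/2=O(u^4)$, its Taylor coefficients of orders zero and two vanish:

$$\Xi(\zeta)=\rho_1\zeta+\rho_3\zeta^3+O(\zeta^4).$$

To estimate $\rho_1$ and $\rho_3$, put $F=\Xi-\rho\zeta$. Its real part is bounded on the strip $0\le\operatorname{Re}\zeta\le\pi/4$. It equals $\Delta(u)/2$ at $\zeta=iu/2$ and vanishes on $\operatorname{Re}\zeta=\pi/4$. Differentiating the Poisson formula for this strip gives

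$$F'(\zeta)=-\frac1\pi\int_{\mathbb R}\frac{\Delta(u)\,du}{\sin^2(2\zeta-iu)}.$$

For real $\zeta$ we have $|\sin(2\zeta-iu)|\ge|\sinh u|$. By dominated convergence we may let $\zeta\downarrow0$ in this formula and in its second derivative. This gives $\rho_1\ge\rho$ and, by Lemma 4,

$$|\rho_1-\rho|+|\rho_3|\le C\int\Delta(u)\frac{\cosh^2u}{\sinh^4u}\,du\le CV^6e^{-2V}. \tag{5}$$

Now define

$$D(s)=a+c\cot\Xi(\zeta),\qquad s=\frac c{\rho_1}\cot\zeta.$$

Here $p=ie^{-2i\zeta}$ is a Möbius function of $s$, and $\cot\Xi$ is a Möbius function of $R(p)$. So $D$ is a real rational function of degree at most $2k$. By (2), $\operatorname{Re}D>a$ and $|D|>\delta$ in $\mathbb H$. Expansion at infinity gives

$$D(s)=s+a+\frac{K'}s+O(s^{-2}),\qquad K'=c^2\Big(\frac{\rho_1^{-2}-1}{3}-\frac{\rho_3}{\rho_1^3}\Big).$$

By (F), $y=D-s-a$ has nonnegative real part in $\mathbb H$. Its degree is at most $2k-1$, and (5) gives $K'\le K_*+CV^6e^{-2V}$.

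*Proof of Theorem 1(2) and of the upper bound in Theorem 2.* Carry out this construction with some $\delta'>\delta$ in place of $\delta$. Then Lemma 2 applies. The constants are uniform for $\delta'$ near $\delta$, and $K_*$ is continuous in $\delta$. Taking $k=\lfloor(d+1)/2\rfloor$ and letting $\delta'\downarrow\delta$, we obtain

$$K_d\le K_*+Cd^3e^{-\pi\sqrt{2d}}\qquad(d\ge3).$$

For any $N$ and any $K>K_*$, the same construction gives an admissible $y$ of strength $K'<K$. Adding $(K-K')/(s+\kappa)$ with $\kappa$ large raises the strength to exactly $K$ and preserves the hypotheses of Lemma 2. ∎

### 5.3 Optimality of the rate

The argument uses a Blaschke product built from the poles, in the manner of Newman and Gonchar [11].

*Proof of the lower bound in Theorem 2.* Take an environment with at most $d$ variables that synchronizes the pair for all delays. By Theorem 1, $\varepsilon=K-K_*>0$. Put $\Lambda=\log(1/\varepsilon)$. We must show that $\Lambda\le\pi\sqrt{2d}+O(\log d)$, so we may assume that $\Lambda$ is large.

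*Step 1: a rational function close to $p^\rho$.* The map

$$p(s)=i\,\frac{s-i\omega_*}{s+i\omega_*}$$

takes $\mathbb H$ onto itself, and $p(\omega_*\cot\zeta)=ie^{-2i\zeta}$. Write $D=a+c\cot\xi$, and let $\varphi=\Phi\circ D=s+\psi$. Put $h=p(\varphi(s))$. Then

$$R:=h^\rho=e^{i\rho\pi/2}e^{-2i\xi}$$

is a Möbius function of $D$. It is therefore rational in $p$, of degree at most $d+1$. We have

$$\frac hp=\Big(1+\frac{\psi}{s-i\omega_*}\Big)\Big(1-\frac{\psi}{\varphi+i\omega_*}\Big).$$

By (3) and $\operatorname{Re}\varphi\ge\operatorname{Re}s$, each factor differs from $1$ by at most $E=\varepsilon/(\operatorname{Re}s)^2$. Since $|w^\rho-1|\le C|w-1|$ for $|\arg w|<\pi$, it follows that

$$|R-p^\rho|\le C|p|^\rho(E+E^2). \tag{6}$$

Let $\gamma=1/\Lambda$ and consider the two rays $p=e^{v\pm i(\pi/2-\gamma)}$, $v\in\mathbb R$. From $\operatorname{Re}s=2\omega_*\operatorname{Re}p/|p-i|^2$ we obtain

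$$E\le C\Lambda^2e^{2|v|-\Lambda}\quad\text{on these rays}. \tag{7}$$

*Step 2: a Blaschke product that must be small.* The rays bound the sector $\Sigma=\{|\arg(-p)|<\pi/2+\gamma\}$. The map $q=(-p)^\sigma$, with $\sigma=\pi/(\pi+2\gamma)$, takes $\Sigma$ onto $\mathbb H$. Let $q_j$ be the images of the poles of $R$ in $\Sigma$, counted with multiplicity, and put

$$\Pi(p)=\prod_j\frac{(q-q_j)(q-\bar q_j)}{(q+\bar q_j)(q+q_j)},\qquad H_u(p)=e^{-(\log(-p)-u)^2}.$$

Then $R\Pi$ is analytic in $\Sigma$. Also $|\Pi|\le1$ in $\Sigma$, and $\Pi\ge0$ on the negative axis. The factor $H_u$ decays faster than any power of $|p|$ at $0$ and $\infty$. Cauchy's theorem therefore gives $\int_{\partial\Sigma}R\,\Pi H_u\,dp/p=0$.

In the same integral with $p^\rho$ in place of $R$, move the two rays onto the negative axis. The result is

$$\pm2i\sin(\pi\rho)\int_{\mathbb R}e^{\rho v}\,\Pi(-e^v)\,e^{-(v-u)^2}dv.$$

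Subtract the two integrals and apply (6) and (7). For $|u|\le\Lambda/2$ this gives

$$\int_u^{u+1}\Pi(-e^v)\,dv\le C\Lambda^4e^{-(\Lambda-2|u|)}.$$

Apply Jensen's inequality and sum over the integers $u$ in this range. Since $\log\Pi\le0$ elsewhere,

$$\int_{\mathbb R}\log\Pi(-e^v)\,dv\le-\frac{\Lambda^2}2+C\Lambda\log\Lambda. \tag{8}$$

*Step 3: counting poles.* Expanding the logarithm gives, for each pole,

$$\int_0^\infty\log\Big|\frac{q-q_j}{q+\bar q_j}\Big|\frac{dq}q=-4\sum_{m\text{ odd}}\frac{\cos(m\arg q_j)}{m^2}\ge-\frac{\pi^2}2.$$

There are at most $d+1$ poles, so the left side of (8) is at least $-\pi^2(d+1)/\sigma$. Therefore

$$\Lambda^2-C\Lambda\log\Lambda\le2\pi^2(d+1)\Big(1+\frac2{\pi\Lambda}\Big).$$

This yields $\Lambda\le\pi\sqrt{2d}+O(\log d)$. ∎

## 6 Conclusion

We have found the exact least coupling with which a passive environment can synchronize time-delayed oscillators for all delays and all initial conditions. The value depends only on the damping and the maximal feedback slope, and it contains no fitted parameter. For a pair of oscillators, the extremal response is that of an explicit LC ladder, and the best $d$-variable environments approach its strength at the sharp rate $e^{-\pi\sqrt{2d}}$, up to powers of $d$. For the hyperchaotic circuit of [1], the optimum is about half of what any single-variable environment requires.

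The lower bound concerns the whole synchronization manifold at arbitrarily long delays. A particular synchronized attractor at one fixed delay can attract nearby solutions at much weaker coupling, as reported in [1]. The least coupling for that local problem, and for an environment tuned to a single known delay, is not determined here.
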